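\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\aut}{\mathrm{Aut}}

\begin{document}

\title[Virtual automorphisms of free groups]{Invariant subgroups and periodic ends\\ of virtual automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E05, 20E08, 20F65}
\keywords{Free group, virtual automorphism, invariant subgroup, self-similar action, graph covering}

\begin{abstract}
Sidki asked whether an injective homomorphism from a subgroup of index two of the free group $F_2$ into $F_2$ must leave a nontrivial subgroup invariant.

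We show that the answer is negative, and we settle the same question for every rank $n\geq 2$ and every index $d\geq 3$: there is an isomorphism between two subgroups of index $d$ of $F_n$ with no nontrivial invariant subgroup and no periodic point at infinity. For index two we obtain this in infinitely many ranks, including all $2\leq n\leq 13$. Each isomorphism is induced by a product of two tree automorphisms of finite order, and we determine the orbits of the product from the fixed subtrees of the factors.

It follows that every nonabelian free group of finite rank acts self-similarly on the $d$-ary tree, for every $d\geq 3$, transitively on the first level and with a constant ray whose stabilizer is trivial.
\end{abstract}

\maketitle

\section{Introduction}\label{sect. intro}

A \emph{virtual endomorphism} of \emph{index} $d$ of a group $F$ is a homomorphism $f:H\to F$ defined on a subgroup $H$ of finite index $d$. Such homomorphisms are the algebraic counterpart of the self-similar actions of $F$ on the rooted $d$-ary tree that are transitive on the first level (see \cite{NS} and the book \cite{N}). We call $f$ a \emph{virtual automorphism} if it is an isomorphism onto a subgroup of the same index $d$.

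A subgroup $L\leq H$ is \emph{invariant} if $f(L)\subset L$. One says that $f$ is \emph{simple} if no nontrivial invariant subgroup is normal in $F$, and, following \cite{BS}, \emph{strongly simple} if there is no nontrivial invariant subgroup at all. The first condition means that the associated action is faithful. The second means that the single ray $000\cdots$ already has trivial stabilizer.

Let $F_n$ be the free group of rank $n$. Its simple virtual endomorphisms have been studied at length. Glasner and Mozes \cite{GM} obtained examples from lattices in products of trees, and Kapovich \cite{K} related faithful self-similar actions of lattices in semisimple groups to arithmeticity. In index two, the work of Muntyan and Savchuk on the Bellaterra automaton (see \cite[Section 1.10]{N}), of Vorobets and Vorobets \cite{VV}, and of Steinberg, Vorobets and Vorobets \cite{SVV} gives the following.

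\begin{thm}[\cite{N,SVV,VV}]\label{thm known}
For every $n\geq 2$, the group $F_n$ has a simple virtual endomorphism of index $2$.
\end{thm}

Strong simplicity is the subject of a question of S. Sidki, Problem (F28) in the list of Baumslag, Myasnikov and Shpilrain \cite{BMS}:
\begin{quote}
\emph{If $f$ is an isomorphism from a subgroup of index $2$ of $F_2$ onto a subgroup of $F_2$, must $f$ have a nontrivial invariant subgroup?}
\end{quote}
We consider this question for arbitrary rank and index. A virtual automorphism $f$ of $F_n$ extends to a homeomorphism $\partial f$ of the boundary $\partial F_n$, and our results also describe its periodic points.

\begin{thm}\label{main thm 1}
Let $n\geq 2$, and suppose that either

$\mathrm{(A)}$ $d\geq 3$; or

$\mathrm{(B)}$ $d=2$ and $n-1=2^k(q-2)$ for an integer $k\geq 0$ and a prime power $q\geq 3$.

\noindent Then $F_n$ has a strongly simple virtual automorphism $f$ of index $d$ such that $\partial f$ has no periodic point.
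\end{thm}

The case $n=d=2$ answers Sidki's question in the negative. For $F_2=\langle a,b\rangle$ one may take
\begin{equation}\label{eq. Sidki}
f(b)=a,\qquad f(a^2)=ba^{-1}b,\qquad f(aba^{-1})=ba^{-1}b^{-1},
\end{equation}
see Example \ref{exam rank two}. The behavior at infinity differs from that of automorphisms of $F_n$, which always have periodic points in $\partial F_n$ by a theorem of Levitt and Lustig \cite{LL}.

When $n+1$ is a prime power, the domain and the image can be prescribed.

\begin{thm}\label{main thm 2}
Let $n+1\geq 3$ be a prime power and $d\geq 2$. Let $H$ and $K$ be normal subgroups of $F_n$ such that $F_n/H\cong F_n/K\cong \Z/d$ and $HK=F_n$. Then there is a strongly simple isomorphism $f:H\to K$ such that $\partial f$ has no periodic point.
\end{thm}

In particular, in these ranks, two subgroups of index $2$ admit a strongly simple isomorphism if and only if they are distinct.

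Theorem \ref{main thm 1} leaves open only the index $2$ in the ranks not covered by $\mathrm{(B)}$, the smallest of which is $n=14$. We have not been able to treat these ranks.

\begin{conj}\label{conj}
For every $n\geq 2$, the group $F_n$ has a strongly simple virtual automorphism of index $2$.
\end{conj}

In the language of group actions we get the following.

\begin{cor}\label{main cor}
For $n$ and $d$ as in Theorem \ref{main thm 1}, the group $F_n$ has a self-similar action on the words over $\{0,\ldots,d-1\}$ which is transitive on the letters and in which the ray $000\cdots$ has trivial stabilizer. If $n+1$ is a prime power, the action can be chosen to be generated by a finite automaton.
\end{cor}

\begin{rem}\label{rem credit}
The closest earlier work known to us is that of Malyshev and Pak \cite{MP}. For $n=d=2$ our tree automorphism is a state of the dual of the Bellaterra automaton. They proved that such a state acts transitively on suitable sets of reduced words, in order to bound the diameters of Schreier graphs. The case $n=d=2$ can therefore also be deduced from their work and Proposition \ref{prop odometer} below, although we know of no place where this is noted. Our contribution beyond that observation is the criterion of Proposition \ref{key prop} and the coverings of Section \ref{sect. coverings}, which reach every rank and every index $d\geq3$.

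The description of commensurators of tree lattices by pairs of coverings is found in Lubotzky, Mozes and Zimmer \cite{LMZ}. Proposition \ref{prop odometer} is close in spirit to the anti-tori of Wise \cite{W}. Arithmetic anti-tori were constructed by Rattaggi \cite{R}; there the rank and the index are dictated by the primes involved.
\end{rem}

Here is the plan. Section \ref{sect. ends} reduces the problem to finding a tree automorphism that acts as an odometer on both sides of an edge. Section \ref{sect. rotations} obtains such automorphisms as products of two rotations, and Section \ref{sect. coverings} realizes the rotations by symmetries of finite graphs. The results stated above are proved in Section \ref{sect. proofs}, and Section \ref{sect. examples} contains explicit examples.

\section{Virtual automorphisms and ends of trees}\label{sect. ends}

This section collects two facts on invariant subgroups, one algebraic and one geometric.

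\subsection{The domains of the iterates}

Let $f:H\to F$ be a virtual endomorphism. Put $D_0=F$ and $D_{k+1}=f^{-1}(D_k)$, so that $D_k$ is the domain of $f^k$ and $D_{k+1}\leq D_k$. The intersection of the $D_k$ is invariant and contains every invariant subgroup. Hence
\begin{equation}\label{eq. domains}
f \text{ is strongly simple}\iff \bigcap_{k\geq 0}D_k=\{1\}.
\end{equation}

\begin{lem}\label{lem doubling}
Let $f:H\to K$ be a strongly simple virtual automorphism of $F_n$ of index $2$. Then $f|_{D_2}$ is a strongly simple virtual automorphism of $H\cong F_{2n-1}$ of index $2$. Under the identification $\partial H=\partial F_n$, it has the same boundary map as $f$.
\end{lem}

\begin{proof}
Since $H$ is not invariant, $K\neq H$. So $H\cap K$ has index $2$ in both $H$ and $K$, and $D_2=f^{-1}(H\cap K)$ has index $2$ in $H$. An invariant subgroup of the isomorphism $D_2\to H\cap K$ is invariant under $f$, hence trivial. Restriction to a subgroup of finite index does not change the boundary map.
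\end{proof}

\subsection{Double odometers}

From now on $T$ is the $q$-regular tree, $q\geq 3$, and $e$ is an edge of $T$ with endpoints $v_+$ and $v_-$. Deleting the interior of $e$ leaves two trees, rooted at $v_+$ and $v_-$. Write $T_\pm(k)$ for their \emph{levels}, that is, the sets of their vertices at distance $k$ from the root. Thus $T_\pm(k)$ has $(q-1)^k$ elements.

\begin{defn}
An automorphism $g$ of $T$ is a \emph{double odometer} if it fixes $v_+$ and $v_-$, and $\langle g\rangle$ acts transitively on $T_+(k)$ and on $T_-(k)$ for every $k\geq 0$.
\end{defn}

Let $X$ be a finite connected $q$-regular graph. We regard $T$ as its universal covering, with group of covering transformations $F\cong\pi_1(X)$.

\begin{prop}\label{prop odometer}
Let $H$ and $K$ be subgroups of index $d$ of $F$, and let $g$ be a double odometer with $gHg^{-1}=K$. Then
$$f:H\to K,\qquad f(h)=ghg^{-1},$$
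is strongly simple, and $\partial f$ has no periodic point.
\end{prop}

\begin{proof}
For $N\geq 1$, the power $g^N$ fixes a vertex of $T_\pm(k)$ if and only if $(q-1)^k$ divides $N$. In particular, $g^N$ fixes only finitely many vertices.

Let $1\neq w\in F$, let $\ell$ be the distance from $v_+$ to $wv_+$, and put $N=(q-1)^\ell$. Then $g^N$ fixes $wv_+$. Suppose that $w\in D_N$. Then $g^Nwg^{-N}=f^N(w)$ belongs to $F$ and sends $v_+$ to $wv_+$. As $F$ acts freely, $g^Nwg^{-N}=w$. So $g^N$ fixes the infinitely many vertices $w^jv_+$, $j\in\Z$, a contradiction. Thus $w\notin D_N$, and $f$ is strongly simple by (\ref{eq. domains}).

The orbit map $w\mapsto wv_+$ identifies $\partial F$ with the space of ends of $T$. Since $f(h)v_+=g(hv_+)$ for $h\in H$, it identifies $\partial f$ with the action of $g$ on the ends. If $g^N$ fixed an end, it would fix every vertex of the ray from $v_+$ to that end, which is impossible.
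\end{proof}

\section{Rotations of trees}\label{sect. rotations}

In this section $q\geq 3$ is a prime power, and $\omega$ is a fixed generator of the cyclic group $\Fq^\times$. We give a criterion for a product of two automorphisms of finite order to be a double odometer.

\subsection{Level characters}

Label the edges of $T$ by the elements of $\Fq$ so that the $q$ edges at each vertex have distinct labels. The \emph{local action} of $g\in\aut(T)$ at a vertex $v$ is the permutation $g_v$ of $\Fq$ such that $g$ sends the edge at $v$ labeled $x$ to the edge at $gv$ labeled $g_v(x)$. It satisfies $(gh)_v=g_{hv}\circ h_v$.

Let $G$ be the group of automorphisms of $T$ that fix $v_+$ and $v_-$ and whose local actions are all affine maps of $\Fq$. (This is the pointwise stabilizer of $e$ in one of the universal groups of Burger and Mozes \cite{BM}.) For $g\in G$, let $\lambda(g,v)\in\Fq^\times$ be the linear coefficient of $g_v$. Then
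\begin{equation}\label{eq. cocycle}
\lambda(gh,v)=\lambda(g,hv)\,\lambda(h,v).
\end{equation}
Since $G$ preserves each level, the formula
$$\chi_k^\pm(g):=\prod_{v\in T_\pm(k)}\lambda(g,v)$$
defines homomorphisms $\chi_k^\pm:G\to\Fq^\times$ for all $k\geq 0$.

The next lemma is a form of the standard test for level transitivity in iterated wreath products of cyclic groups, compare \cite{St} and \cite{MP}.

\begin{lem}\label{lem test}
If $g\in G$ and every $\chi_k^\pm(g)$ generates $\Fq^\times$, then $g$ is a double odometer.
\end{lem}

\begin{proof}
Transitivity on $T_\pm(0)$ is trivial. Suppose that $\langle g\rangle$ is transitive on $T_\pm(k)$. Take $v\in T_\pm(k)$ and put $N=(q-1)^k$. The power $g^N$ fixes $v$ and the edge at $v$ leading towards $v_\mp$. By (\ref{eq. cocycle}), $\lambda(g^N,v)=\chi_k^\pm(g)$. So $(g^N)_v$ is an affine map that fixes the label of this edge and whose linear coefficient generates $\Fq^\times$. It therefore permutes the other $q-1$ labels in a single cycle. Thus $\langle g^N\rangle$ is transitive on the children of $v$, and $\langle g\rangle$ is transitive on $T_\pm(k+1)$.
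\end{proof}

\subsection{A fixed point formula}

For the following elements, the level characters can be read off from the fixed subtree.

\begin{defn}
An element $s\in G$ is a \emph{rotation} if $s^{q-1}=1$ and, at every vertex $v$ fixed by $s$, either $s_v$ is the identity or $\lambda(s,v)=\omega$. We call $v$ an \emph{inner vertex} of $s$ in the first case, and a \emph{tip} of $s$ in the second.
\end{defn}

At a tip, $s$ fixes exactly one edge and permutes the other $q-1$ edges cyclically. So the tips are the leaves of the fixed subtree $\fix(s)$.

\begin{rem}\label{rem cubic}
If $q=3$, every permutation of $\Fq$ is affine, and the transpositions have linear coefficient $-1=\omega$. So every involution of $T$ fixing $v_+$ and $v_-$ is a rotation, whatever labeling is chosen.
\end{rem}

\begin{lem}\label{lem formula}
If $s$ is a rotation, then $\chi_k^\pm(s)=\omega^{t}$, where $t$ is the number of tips of $s$ in $T_\pm(k)$.
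\end{lem}

\begin{proof}
Let $0<j<q-1$. The subtree $\fix(s^j)$ contains $\fix(s)$. If it were larger, some edge at a vertex $v$ of $\fix(s)$ would be fixed by $s^j$ but not by $s$. This is impossible, because $(s^j)_v=(s_v)^j$ fixes the same labels as $s_v$. Hence every vertex $v$ not fixed by $s$ has an orbit of exactly $q-1$ elements. By (\ref{eq. cocycle}), this orbit contributes the factor $\lambda(s^{q-1},v)=1$ to the level character. An inner vertex contributes $1$, and a tip contributes $\omega$.
\end{proof}

\subsection{Products of two rotations}

We need two kinds of rotations.

$\mathrm{Type~1}:$ $v_+$ and $v_-$ are tips.

$\mathrm{Type~2}:$ $v_+$ and $v_-$ are inner vertices, and every inner vertex is adjacent to exactly one tip.

\noindent The fixed subtree of a rotation of Type 1 is the edge $e$. When $q=3$, the fixed subtree of a rotation of Type 2 is a line through $e$ with one further edge at each vertex.

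\begin{prop}\label{key prop}
If $\alpha$ is a rotation of Type 1 and $\tau$ is a rotation of Type 2, then $\alpha\tau$ is a double odometer.
\end{prop}

\begin{proof}
The only tips of $\alpha$ are $v_\pm$. By Lemma \ref{lem formula}, $\chi_0^\pm(\alpha)=\omega$, and $\chi_k^\pm(\alpha)=1$ for $k\geq 1$.

Now consider $\tau$. The parent of a fixed vertex of positive level has at least two fixed edges, so it is inner. As $v_+$ and $v_-$ are both inner, the tip adjacent to an inner vertex is always one of its children, and the other $q-2$ children are inner. By induction $T_\pm(k)$ contains $(q-2)^k$ inner vertices and, when $k\geq 1$, exactly $(q-2)^{k-1}$ tips. Since $q-2\equiv -1$ modulo $q-1$, Lemma \ref{lem formula} gives
$$\chi_0^\pm(\tau)=1,\qquad \chi_k^\pm(\tau)=\omega^{(-1)^{k-1}}\quad (k\geq 1).$$
So every $\chi_k^\pm(\alpha\tau)$ equals $\omega$ or $\omega^{-1}$, and Lemma \ref{lem test} applies.
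\end{proof}

\section{Graph coverings}\label{sect. coverings}

We now obtain $\alpha$ from a symmetry of a finite graph $X$, and $\tau$ from a symmetry of a finite covering $Y$ of $X$. Our graphs may have multiple edges, but they have no loops.

\subsection{Lifting symmetries}\label{subsect. lifting}

Let $Y\to X$ be a $d$-sheeted covering of finite connected $q$-regular graphs, and let $T\to Y$ be the universal covering. Let $H\leq F$ be the groups of covering transformations of $T$ over $Y$ and over $X$.

An automorphism $s_0$ of $X$ (resp. $Y$) that fixes the image of $e$ pointwise has a unique lifting $s$ that fixes $e$ pointwise, and $s$ normalizes $F$ (resp. $H$). If $s_0^r=1$, then $s^r$ is a covering transformation with a fixed point, so $s^r=1$. At a fixed vertex, $s$ permutes the edges in the same way as $s_0$ does at the image of that vertex. Finally, $\fix(s)$ is connected, so it projects into the component of $\fix(s_0)$ that contains the image of $e$.

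\begin{defn}
The covering $Y\to X$ is \emph{admissible} if, for some choice of $e$ and of the labeling of $T$, there are a rotation $\alpha$ of Type 1 normalizing $F$ and a rotation $\tau$ of Type 2 normalizing $H$.
\end{defn}

\begin{cor}\label{cor admissible}
If $Y\to X$ is admissible, then conjugation by $\alpha\tau$ is a strongly simple virtual automorphism $f:H\to \alpha H\alpha^{-1}$ of $F$ of index $d$, and $\partial f$ has no periodic point.
\end{cor}

\begin{proof}
We have $(\alpha\tau)H(\alpha\tau)^{-1}=\alpha H\alpha^{-1}$, which has index $d$ in $\alpha F\alpha^{-1}=F$. Apply Propositions \ref{key prop} and \ref{prop odometer}.
\end{proof}

\subsection{Coverings of dipoles}\label{subsect. dipoles}

Let $q\geq 3$ be a prime power and $d\geq 2$. Let $X$ be the graph with two vertices $u,v$, joined by $q$ edges $E_x$, $x\in\Fq$. Let $Y$ be the graph with vertices $u_j,v_j$ $(j\in\Z/d)$ and the following labeled edges: for each $j$, there is an edge labeled $x$ between $u_j$ and $v_j$ for every $x\neq 1$, and an edge labeled $1$ between $v_j$ and $u_{j+1}$. The graph $Y$ is connected, and the labels define a $d$-sheeted covering $Y\to X$.

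\begin{prop}\label{prop dipole}
This covering is admissible.
\end{prop}

\begin{proof}
Lift the labels to $T$. Let $e$ lie over the edge labeled $0$ between $u_0$ and $v_0$, with $v_+$ over $u_0$.

Let $\alpha_0$ be the automorphism of $X$ that fixes $u$ and $v$ and sends $E_x$ to $E_{\omega x}$. Its lifting $\alpha$ satisfies $\alpha^{q-1}=1$ and has the local action $x\mapsto\omega x$ at every vertex. So $\alpha$ is a rotation of Type 1.

Let $\tau_0$ be the automorphism of $Y$ that fixes all vertices, all edges labeled $1$, and all edges between $u_0$ and $v_0$, and that for $j\neq 0$ permutes the edges between $u_j$ and $v_j$ according to
\begin{equation}\label{eq. homothety}
x\mapsto 1+\omega(x-1).
\end{equation}
Its lifting $\tau$ satisfies $\tau^{q-1}=1$. The local action of $\tau$ is the identity at the vertices over $u_0$ and $v_0$, and it is (\ref{eq. homothety}) at all other vertices. So $\tau$ is a rotation, and its inner vertices are its fixed vertices over $u_0$ and $v_0$. At such a vertex the edge labeled $1$ leads to a vertex over $v_{-1}$ or $u_1$, which is a tip because $d\geq 2$. The other edges lead to inner vertices. Thus $\tau$ is of Type 2.
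\end{proof}

We record the two subgroups involved. Orient each $E_x$ from $u$ to $v$. The loops $y_x=E_x\bar E_0$, $x\in\Fq^\times$, form a basis of $F=\pi_1(X,u)\cong F_{q-1}$, and conjugation by $\alpha$ sends $y_x$ to $y_{\omega x}$. Let $\epsilon_x:F\to\Z/d$ be the exponent sum of $y_x$ modulo $d$. The loop $y_1$ lifts to a path from $u_j$ to $u_{j-1}$, and the other $y_x$ lift to loops. Therefore
\begin{equation}\label{eq. kernels}
H=\ker\epsilon_1,\qquad \alpha H\alpha^{-1}=\ker\epsilon_\omega.
\end{equation}

\subsection{Coverings of prisms}\label{subsect. prisms}

To reach all ranks we take $q=3$ and let the number of vertices grow. For $r\geq 4$, the \emph{prism} $P_r$ has vertices $(i,s)\in\Z/r\times\Z/2$, \emph{rungs} joining $(i,0)$ to $(i,1)$, and \emph{rails} joining $(i,s)$ to $(i+1,s)$. It has $2r$ vertices and $3r$ edges, so $\pi_1(P_r)\cong F_{r+1}$. Reduction modulo $r$ is a $k$-sheeted covering $P_{kr}\to P_r$.

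The \emph{square} $Q_i$ is the $4$-cycle with corners
$$c_1=(i,0),\quad c_2=(i,1),\quad c_3=(i+1,1),\quad c_4=(i+1,0).$$
Each corner has one half-edge that does not belong to the square; we call it the \emph{leg} of the corner. The \emph{half-turn}
$$\rho_i(j,s)=(2i+1-j,\,s+1)$$
is an involution of $P_r$. It exchanges $c_1$ with $c_3$ and $c_2$ with $c_4$, together with their legs.

\begin{prop}\label{prop prism}
Let $m=4$ or $m\geq 6$, and let $d\geq 3$. Then $X=P_m$ has an admissible $d$-sheeted covering.
\end{prop}

\begin{proof}
Put $I=\{2\}$ if $m=4$, and $I=\{2,-2\}$ if $m\geq 6$. In both cases the squares $Q_0$ and $Q_i$ $(i\in I)$ of $P_m$ are pairwise disjoint, and each of the four rails leaving $Q_0$ ends at a corner of some $Q_i$ with $i\in I$.

\smallskip
(1) \emph{The covering.} Since $d\geq 3$, there are positive integers $d_i$ $(i\in I)$ with sum $d-1$. Let $Y'$ be the disjoint union of $L=P_m$ and the prisms $L_i=P_{d_im}$, $i\in I$. It is a disconnected $d$-sheeted covering of $X$. From here on $Q_0$ and $Q_i$ denote the squares of $L$, and $Q_i'$ denotes the square of $L_i$ with subscript $i$.

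For each $i\in I$ make the following change. Let $c_1,\ldots,c_4$ be the corners of $Q_i$, and $c_1',\ldots,c_4'$ those of $Q_i'$. Detach the legs of $c_2$ and $c_2'$, and attach each of them to the other of these two vertices. Do the same with $c_4$ and $c_4'$. Call the resulting graph $Y$. Exchanged legs lie over the same half-edge of $X$, so $Y$ is again a $d$-sheeted covering of $X$.

\smallskip
(2) \emph{$Y$ is connected.} The vertices of $L_i$ outside $Q_i'$ span a connected subgraph, which in $Y$ is joined by edges to both $Q_i$ and $Q_i'$. So the set $U_i$, consisting of the vertices of $L_i$ and the corners of $Q_i$, lies in one component of $Y$. From any other vertex, following the rails of $L$ leads into some $U_i$. If $m\geq 6$, the square $Q_0$ is adjacent to both $U_2$ and $U_{-2}$. Hence $Y$ is connected.

\smallskip
(3) \emph{An involution of $Y$.} Let $\tau'$ be the involution of $Y'$ which is the identity on $L$ and the half-turn $\rho_i$ on $L_i$. Define $\tau_0$ on $Y$ as follows. On vertices and half-edges that do not belong to the squares $Q_i,Q_i'$ $(i\in I)$, and in particular on the legs, it agrees with $\tau'$. On $Q_i$ it is the reflection that fixes $c_1,c_3$ and exchanges $c_2,c_4$. On $Q_i'$ it is the reflection that fixes $c_2',c_4'$ and exchanges $c_1',c_3'$.

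We must check that this respects the attachment of the legs. In $Y$ the fixed corners $c_1,c_3,c_2',c_4'$ carry the legs that come from $L$, and $\tau'$ fixes these. The corners $c_1',c_3'$ carry their original legs, which $\rho_i$ exchanges. The corners $c_2,c_4$ carry the former legs of $c_2',c_4'$, which $\rho_i$ also exchanges. So $\tau_0$ is an automorphism of $Y$ of order $2$.

\smallskip
(4) \emph{The rotations.} Let $e$ lie over the rung of $L$ joining $(0,0)$ to $(0,1)$. This is an edge of $Q_0$, so $\tau_0$ fixes it pointwise. By Remark \ref{rem cubic}, the lifting $\tau$ is a rotation.

At each corner of $Q_0$, the map $\tau_0$ fixes all three edges. Two of them lead to corners of $Q_0$. The third leads to a fixed corner of some $Q_i$ or $Q_i'$ with $i\in I$, where $\tau_0$ exchanges the two edges of that square. So the component of $\fix(\tau_0)$ containing $Q_0$ consists of $Q_0$ and four pendant edges. It follows that the inner vertices of $\tau$ are its fixed vertices over $Q_0$, and that each of them is adjacent to exactly one tip. Thus $\tau$ is of Type 2.

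Finally, the involution $\alpha_0(j,s)=(-j,s)$ of $X$ fixes the image of $e$ pointwise and exchanges the two rails at each of its endpoints. Its lifting $\alpha$ is a rotation of Type 1.
\end{proof}

\section{Proofs of Theorems}\label{sect. proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{main thm 2}}]
Put $q=n+1$ and identify $F_n$ with the group $F$ of Section \ref{subsect. dipoles}. By Proposition \ref{prop dipole}, Corollary \ref{cor admissible} and (\ref{eq. kernels}), the theorem holds for the pair $(\ker\epsilon_1,\ker\epsilon_\omega)$. The conclusion is preserved when $f$ is conjugated by an automorphism of $F_n$. So it suffices to find a basis of $F_n$ in which $H$ and $K$ are the kernels of the exponent sums modulo $d$ of the first and of the second generator.

Choose epimorphisms $\phi,\psi:F_n\to\Z/d$ with kernels $H$ and $K$. Since $HK=F_n$, the map $(\phi,\psi)$ is onto $(\Z/d)^2$. It factors through a split surjection $(\Z/d)^n\to(\Z/d)^2$, whose kernel is isomorphic to $(\Z/d)^{n-2}$. So $(\Z/d)^n$ has a basis in which $\phi$ and $\psi$ are the first two coordinates. Multiplying a basis vector by a unit does not change the kernels of the coordinates, so we may assume that this basis has determinant $1$. The maps $\mathrm{SL}_n(\Z)\to\mathrm{SL}_n(\Z/d)$ and $\aut(F_n)\to\mathrm{GL}_n(\Z)$ are surjective, so it lifts to a basis of $F_n$ as required.
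\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main thm 1}}]
$\mathrm{(A)}$ If $n\in\{2,3,4,6\}$, then $n+1$ is a prime power, and we apply Corollary \ref{cor admissible} to the covering of Proposition \ref{prop dipole}. For all other $n\geq 2$, the number $m=n-1$ is $4$ or at least $6$, and $\pi_1(P_m)\cong F_n$. We then apply Corollary \ref{cor admissible} to the covering of Proposition \ref{prop prism}.

$\mathrm{(B)}$ If $k=0$, then $n=q-1$, and we again use Proposition \ref{prop dipole}. Lemma \ref{lem doubling} replaces $n-1$ by $2(n-1)$ and does not change the boundary map. The general case follows by induction on $k$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{main cor}}]
We use the usual construction of an action from a virtual endomorphism \cite{N,NS}. Let $f:H\to F_n$ be given by Theorem \ref{main thm 1}. Choose representatives $t_0=1,t_1,\ldots,t_{d-1}$ of the left cosets of $H$, and any elements $s_0=1,s_1,\ldots,s_{d-1}$ of $F_n$. For $w\in F_n$ and a letter $i$, define the letter $j=w(i)$ by $wt_iH=t_jH$, and put
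$$w|_i:=s_j\,f(t_j^{-1}wt_i)\,s_i^{-1}.$$
Then $(w'w)|_i=w'|_{w(i)}\,w|_i$. So the rule $w(i\xi)=w(i)\,w|_i(\xi)$, for words $\xi$, defines a self-similar action that is transitive on the letters. An element $w$ fixes the letter $0$ if and only if $w\in H$, and then $w|_0=f(w)$. Hence the stabilizer of $0^k$ is $D_k$, and the stabilizer of $000\cdots$ is trivial by (\ref{eq. domains}).

If $n+1$ is a prime power, take for $f$ the conjugation by $g=\alpha\tau$ from Section \ref{subsect. dipoles}. There $F_n$ is transitive on the vertices at even distance from $v_+$. So we can choose the $s_i$, with $s_0=1$, such that $g_i:=s_igt_i^{-1}$ fixes $v_+$. Then $w|_i=g_jwg_i^{-1}$ moves $v_+$ by the same distance as $w$. The elements that move $v_+$ by distance $2$ therefore form a finite set which is closed under $w\mapsto w|_i$ and contains the basis $\{y_x\}$. They are the states of a finite automaton generating the action.
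\end{proof}

\section{Examples}\label{sect. examples}

We first write out the isomorphisms of Section \ref{subsect. dipoles} in rank two.

\begin{exam}\label{exam rank two}
Let $q=3$, $\omega=2$, $a=y_1=E_1\bar E_0$ and $b=y_2=E_2\bar E_0$. The subgroup $H$ has the basis $a^d$, $a^jba^{-j}$ $(0\leq j<d)$. For $j\neq 0$, the map $\tau_0$ exchanges the edges labeled $0$ and $2$ between $u_j$ and $v_j$. So it changes the lifting of $a$ that ends at $u_j$ into a lifting of $ab^{-1}$, and the lifting of $b$ at $u_j$ into a lifting of $b^{-1}$. The map $\alpha_0$ exchanges $a$ and $b$. Therefore
\begin{align*}
f(b)&=a,\\
f(a^d)&=(ba^{-1})^{d-1}b,\\
f(a^jba^{-j})&=(ba^{-1})^j\,a^{-1}\,(ba^{-1})^{-j}\qquad (0<j<d)
\end{align*}
defines a strongly simple virtual automorphism of $F_2$ of index $d$.

For $d=2$ this is (\ref{eq. Sidki}). Strong simplicity says here that iterating $f$ on any nontrivial word eventually produces a word with odd exponent sum in $a$. For instance,
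$$aba^{-1}b^{-1}\longmapsto ba^{-1}b^{-1}a^{-1}\longmapsto ab^{-1}a^2b^{-1}\notin H.$$
\end{exam}

The second example displays the odometer behind (\ref{eq. Sidki}).

\begin{exam}
Let $q=3$ and $d=2$. Write a vertex of $T$ as the word of labels along the path to it from $v_+$. Then $g=\alpha\tau$ is computed by a transducer with two states. In the initial state it rewrites the letters $0,1,2$ as $0,2,1$, and in the other state as $1,2,0$. It changes state after reading a $1$. This is the dual of the Bellaterra automaton mentioned in Remark \ref{rem credit}. On $T_+(3)$ it acts as the $8$-cycle
$$101\mapsto 212\mapsto 120\mapsto 201\mapsto 102\mapsto 210\mapsto 121\mapsto 202\mapsto 101.$$
\end{exam}

The last example concerns Conjecture \ref{conj} in small ranks.

\begin{exam}
The prime powers $q=3,5,7,9,11,13$ give $q-2=1,3,5,7,9,11$. Every integer from $1$ to $12$ is one of these numbers times a power of $2$. So Conjecture \ref{conj} holds for $2\leq n\leq 13$ by Theorem \ref{main thm 1}$\mathrm{(B)}$. Since $15$ is not a prime power, the case $(n,d)=(14,2)$ is not covered.
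\end{exam}

\begin{thebibliography}{LMZ}

\bibitem[BMS]{BMS} G. Baumslag, A. Myasnikov and V. Shpilrain, \emph{Open problems in combinatorial group theory. Second edition}, Contemp. Math. 296, Amer. Math. Soc., 2002, 1--38.

\bibitem[BS]{BS} A. Berlatto and S. Sidki, \emph{Virtual endomorphisms of nilpotent groups}, Groups Geom. Dyn. 1 (2007), 21--46.

\bibitem[BM]{BM} M. Burger and S. Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. Inst. Hautes \'Etudes Sci. 92 (2000), 113--150.

\bibitem[GM]{GM} Y. Glasner and S. Mozes, \emph{Automata and square complexes}, Geom. Dedicata 111 (2005), 43--64.

\bibitem[K]{K} M. Kapovich, \emph{Arithmetic aspects of self-similar groups}, Groups Geom. Dyn. 6 (2012), 737--754.

\bibitem[LL]{LL} G. Levitt and M. Lustig, \emph{Periodic ends, growth rates, H\"older dynamics for automorphisms of free groups}, Comment. Math. Helv. 75 (2000), 415--429.

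\bibitem[LMZ]{LMZ} A. Lubotzky, S. Mozes and R. Zimmer, \emph{Superrigidity for the commensurability group of tree lattices}, Comment. Math. Helv. 69 (1994), 523--548.

\bibitem[MP]{MP} A. Malyshev and I. Pak, \emph{Lifts, derandomization, and diameters of Schreier graphs of Mealy automata}, preprint, 2014.

\bibitem[N]{N} V. Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem[NS]{NS} V. Nekrashevych and S. Sidki, \emph{Automorphisms of the binary tree: state-closed subgroups and dynamics of $1/2$-endomorphisms}, London Math. Soc. Lecture Note Ser. 311, Cambridge Univ. Press, 2004, 375--404.

\bibitem[R]{R} D. Rattaggi, \emph{Anti-tori in square complex groups}, Geom. Dedicata 114 (2005), 189--207.

\bibitem[St]{St} B. Steinberg, \emph{Testing spherical transitivity in iterated wreath products of cyclic groups}, preprint, 2006.

\bibitem[SVV]{SVV} B. Steinberg, M. Vorobets and Y. Vorobets, \emph{Automata over a binary alphabet generating free groups of even rank}, Internat. J. Algebra Comput. 21 (2011), 329--354.

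\bibitem[VV]{VV} M. Vorobets and Y. Vorobets, \emph{On a series of finite automata defining free transformation groups}, Groups Geom. Dyn. 4 (2010), 377--405.

\bibitem[W]{W} D. Wise, \emph{Complete square complexes}, Comment. Math. Helv. 82 (2007), 683--724.

\end{thebibliography}

\end{document}
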